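\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\opdiv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
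\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The optimal cost of global approximation\\
for the Stokes initial-boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of approximating a no-slip solution of the 3d nonstationary Stokes system, on a smooth bounded domain with connected complement, by solutions on the whole space. For initial data in the domain of $\A^{s/2}$ in $L^p$, where $\A$ is the Stokes operator, $s>0$ and $1<p\le\infty$, an error $\eps$ is attained by a solution of size $\exp(C\eps^{-1/s})$ that grows in space like a polynomial of degree $C\eps^{-1/s}$. The error and the approximation both decay in time at the rate of the first Stokes eigenvalue. In every such domain, the size and the degree are optimal up to the value of $C$. The previous bound, due to Higaki for $p=s=2$, is doubly exponential in a power of $1/\eps$ and grows exponentially in time.
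\end{abstract}

\tableofcontents

\section{Introduction}

A global approximation theorem of Runge type says that solutions of a PDE on a set with connected complement are limits of solutions on the whole space. The qualitative theory goes back to Runge \cite{Run} for holomorphic functions, to Lax \cite{Lax}, Malgrange \cite{Mal} and Browder \cite{Bro} for elliptic equations, and to Jones \cite{Jon} and Enciso--Garc\'{\i}a-Ferrero--Peralta-Salas \cite{EGP} for parabolic ones.

The quantitative theory asks for the cost, that is, for the size that the global solution must have in order to achieve an error $\eps$. R\"uland--Salo \cite{RS} bounded the cost for elliptic equations by $\exp(C\eps^{-\mu})$, with an exponent $\mu$ coming from unique continuation, and showed by an example in a ball that exponential growth does occur. Other operators are treated in \cite{EP,DK}. A parallel line of work obtains rates of approximation by moving poles; see Andrievskii \cite{And}, Bagby--Bos--Levenberg \cite{BBL} and, for Helmholtz solutions that extend beyond the domain, Chen--Cheng--Li \cite{CCL} and Charron \cite{Cha}.

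For the nonstationary Stokes system, Higaki--Sueur \cite{HS} proved a qualitative theorem and showed that certain parasitic solutions $c(t)\nabla h(x)$, with $h$ harmonic, cannot be approximated by bounded ones. See \cite{HS2} for related work on the linearized MHD system. The first quantitative theorem is that of Higaki \cite{Hig}, which concerns the initial-boundary value problem. The purpose of this paper is to find the true cost in that setting.

Throughout, $D\subset\R^3$ is a bounded domain with smooth boundary. We study
\begin{equation}\tag{S}\label{eq.S}
\left\{
\begin{array}{ll}
\partial_t v-\Delta v+\nabla q=0,\quad \opdiv v=0&\mbox{in}\ D\times(0,\infty),\\
v=0&\mbox{on}\ \partial D\times(0,\infty),\\
v=v_0&\mbox{on}\ D\times\{0\}.
\end{array}\right.
\end{equation}
For $1<p\le\infty$, let $X_p$ be the closure in $L^p(D)^3$ of the space $C^\infty_{0,\sigma}(D)$ of compactly supported smooth solenoidal fields. Thus $X_p=L^p_\sigma(D)$ for $p<\infty$ and $X_\infty=C_{0,\sigma}(D)$. We write $\|\cdot\|_p$ for the norm of $L^p(D)$, $\PP$ for the Helmholtz projection, and $\A=-\PP\Delta$ for the Stokes operator in $X_p$. The solution of \eqref{eq.S} is $v(t)=e^{-t\A}v_0$, an analytic semigroup by \cite{Sol,Gig,AG}. Let $\lambda_1>0$ be the least eigenvalue of $\A$. The approximations will be smooth solutions of
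\begin{equation}\tag{G}\label{eq.G}
\partial_t u-\Delta u+\nabla P=0,\qquad \opdiv u=0,
\end{equation}
with no boundary condition.

When $\R^3\setminus D$ is connected and $p=2$, \cite[Theorem 1.1]{Hig} provides a solution of \eqref{eq.G} in $\R^3\times(0,\infty)$ with $\|v(t)-u(t)\|_2\le\eps e^t\|\A v_0\|_2$ and
\begin{equation}\label{eq.Hig}
|u(x,t)|\le\exp\big(\exp(C\eps^{-\nu})\big)
\max\big\{\langle x\rangle^{\exp(C\eps^{-\nu})},\,e^{C\eps^{-1/2}|x|}\big\}\,e^{t}\,\|\A v_0\|_2
\end{equation}
for some unspecified $\nu>0$. On a finite time interval, \cite[Theorem 1.2]{Hig} replaces the exponentially growing part of $u$ by a heat flow with compactly supported initial data, again of doubly exponential size. Our first two theorems strengthen these statements.

\begin{theorem}\label{thm.1}
Assume that $\R^3\setminus D$ is connected, and let $1<p\le\infty$ and $s>0$. There is a constant $C=C(D,p,s)$ with the following property. For $v_0\in D(\A^{s/2})$, $v(t)=e^{-t\A}v_0$ and $0<\eps\le1$, there is a smooth solution $(u,P)$ of \eqref{eq.G} in $\R^3\times[0,\infty)$ such that, for all $x\in\R^3$ and $t\ge0$,
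\begin{align}
\|v(t)-u(t)\|_p&\le\eps\,e^{-\lambda_1t}\,\|\A^{s/2}v_0\|_p,\label{eq.thm1.a}\\
|u(x,t)|&\le\exp(C\eps^{-1/s})\,\langle x\rangle^{C\eps^{-1/s}}\,e^{-\lambda_1t}\,\|v_0\|_p.\label{eq.thm1.b}
\end{align}
More precisely, $u=u_{\rm H}+\nabla h$ and $P=-\partial_th$. Here $h(\cdot,t)$ is a harmonic polynomial of degree at most $C\eps^{-1/s}$ whose gradient obeys \eqref{eq.thm1.b}, and $u_{\rm H}$ is a solenoidal solution of the heat equation with
\[
|u_{\rm H}(x,t)|\le\exp(C\eps^{-1/s})\,e^{-\lambda_1t}\,\|v_0\|_p.
\]
\end{theorem}

\begin{theorem}\label{thm.2}
Under the assumptions of Theorem \ref{thm.1}, there are a function $h$ with the properties listed there and a field $u_0\in C^\infty_{0,\sigma}(\R^3)$, supported in $\{|x|\le C\eps^{-1/s}\}$, such that
\begin{gather*}
\|v(t)-\nabla h(t)-e^{t\Delta}u_0\|_p\le\eps\,\|\A^{s/2}v_0\|_p\quad\text{for all }t\ge0,\\
\|u_0\|_{L^\infty(\R^3)}\le\exp(C\eps^{-1/s})\,\|v_0\|_p.
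\end{gather*}
\end{theorem}

The third theorem shows that the size and the degree in \eqref{eq.thm1.b} cannot be lowered in any domain, and that the topological assumption is necessary.

\begin{theorem}\label{thm.3}
Let $1<p\le\infty$, $s>0$ and $T>0$, and let $\OO$ be an open set containing $\overline D$. Call a smooth solution $(u,P)$ of \eqref{eq.G} in $\OO\times(0,T)$ an $\eps$-approximation of $v_0$ if $\|e^{-t\A}v_0-u(t)\|_p\le\eps$ for $0<t<T$.
\begin{enumerate}[(1)]
\item There are $c,\eps_0>0$ such that for each $0<\eps\le\eps_0$ one can find $v_0$ with $\|\A^{s/2}v_0\|_p=1$, all of whose $\eps$-approximations satisfy
\[
\|u\|_{L^1(\OO\times(0,T))}\ge\exp(c\,\eps^{-1/s}).
\]
If such an approximation solves \eqref{eq.G} in $\R^3\times(0,T)$ and $|u(x,t)|\le K\langle x\rangle^n$ there, with any $K$, then $n\ge c\,\eps^{-1/s}$.
\item There is a dense $G_\delta$ subset of $D(\A^{s/2})$ whose elements admit, for no $\nu<1/s$, a family of $\eps$-approximations $u_\eps$ with $\|u_\eps\|_{L^1(\OO\times(0,T))}\le\exp(O(\eps^{-\nu}))$ as $\eps\to0$.
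\item If $\R^3\setminus D$ is disconnected, there is $v_0\in\bigcap_iD(\A^i)$ such that $e^{-t\A}v_0$ is not a limit in $L^1(D\times(0,T))$ of smooth solutions of \eqref{eq.G} in $\R^3\times(0,T)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For $p=s=2$, the right-hand side of \eqref{eq.Hig} becomes
\[
\exp(C\eps^{-1/2})\,\langle x\rangle^{C\eps^{-1/2}}e^{-\lambda_1t}\|v_0\|_2,
\]
and $1/2$ is the best exponent in both places. The factor $e^t$ in the error is also replaced by $e^{-\lambda_1t}$. A first eigenfunction shows that $u$ cannot decay faster in general. Theorem \ref{thm.2} removes the restriction to finite time in \cite[Theorem 1.2]{Hig}.
\item An $L^p$ theory is asked for in \cite[Remark 1.3 (iv)]{Hig}. Theorems \ref{thm.1}--\ref{thm.3} supply it, including the uniform norm.
\item Theorem \ref{thm.3} (1) shows that growth at spatial infinity is unavoidable for no-slip solutions, and not only for the parasitic solutions of \cite[Theorem B]{HS}.
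\item We do not determine the best constants $c$ and $C$. Smoothness of $\partial D$ is used for elliptic regularity and for the existence of tangent balls; we make no claim about domains with corners.
\end{enumerate}
\end{remark}

We follow \cite{Hig} in passing to the resolvent through a Dunford integral, in subtracting a whole-space solution, and in separating a heat part from a part of polynomial growth. The approximation of the resolvent is done differently, by an explicit construction that needs neither a Hilbert space nor a stability estimate for unique continuation. It has three main ingredients.
\begin{itemize}
\item A force located just outside $D$ is spread over an exterior sphere of fixed radius, using a localized polynomial kernel of degree about $n$. This creates the only error that is a power of $n$, and the power is the optimal one.
\item A force on a sphere with angular degree about $n$ can be moved far from $D$ with error $e^{-n}$ and cost $e^{Cn}$.
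\item Complex spectral parameters can be exchanged for negative ones, at the same cost and uniformly in time. The heat part then consists of bounded, decaying plane waves.
\end{itemize}
Moving poles along a chain of balls is classical \cite{Run,And,BBL,Cha}, and starting the chain from a tangent ball appears, in two dimensions, in \cite{CCL}. The localized kernels are taken from \cite{NPW,IPX}. The lower bound rests on the harmonicity of the pressure, and uses spherical harmonics of high degree as in the example of \cite{RS}.

Section \ref{sec.res} treats the resolvent problem. Theorems \ref{thm.1} and \ref{thm.2} are proved in Section \ref{sec.prf}, and Theorem \ref{thm.3} in Section \ref{sec.opt}.

\paragraph{Notation}
\begin{itemize}
\item $S$ is the unit sphere, $B(x,r)$ is an open ball, $B_r=B(0,r)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Fourier transform is $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\dd x$, and $\|\mu\|$ is the total variation of a measure. Functions may be complex-valued; for real $v_0$ one takes real parts at the end.
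\item $\rho$ is the signed distance to $\partial D$, positive outside $D$. We fix $a>0$ so small that normal coordinates are smooth on $\{|\rho|<4a\}$. We put $\Omega=\{0<\rho<a\}$ and fix $R\ge1$ with $\{\rho\le3a\}\subset B_R$.
\item A $\C^3$-valued measure $\mm$ on $\R^3$ is \emph{admissible} if it is supported in $\{|\xi|^2\ge\lambda_1\}$, has finite moments of all orders, and satisfies $\xi\cdot\dd\mm(\xi)=0$. In that case
\[
\HH[\mm](x,t)=\int e^{\ii x\cdot\xi-t|\xi|^2}\dd\mm(\xi)
\]
is a smooth solenoidal solution of the heat equation in $\R^3\times[0,\infty)$, bounded by $e^{-\lambda_1t}\|\mm\|$.
\item The constants $C,c>0$, and those implicit in $\lesssim$ and $\approx$, may change from line to line. They never depend on $\eps$, $\lambda$, $n$, $N$, $t$ or the data.
\end{itemize}

\section{Global approximation for Stokes resolvent potentials}\label{sec.res}

In this section $\R^3\setminus D$ is connected. Since $\partial D$ is smooth, $\R^3\setminus\overline D$ is connected too. Fix $\lambda_*>\lambda_1$ such that $(\lambda_1,\lambda_*]$ contains no eigenvalue of $\A$, and put
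\[
\gamma=\{-\lambda_*+re^{\pm3\pi\ii/4}~|~r\ge0\},\qquad\Lambda=\gamma\cup\{-\lambda_1\}.
\]
We orient $\gamma$ by increasing imaginary part. We always write $k=|\lambda|^{1/2}$, and we take $\sqrt\lambda$ with $\arg\lambda\in(-\pi,\pi]$. On $\Lambda$ we have
\begin{equation}\label{eq.sector}
\Re\lambda\le-\lambda_1,\qquad k\ge\sqrt{\lambda_1},\qquad\Re\sqrt\lambda\ge\max\{0,\,ck-C\}.
\end{equation}
The fundamental solutions of $\lambda-\Delta$ and of the Stokes resolvent system are
\[
E_\lambda(x)=\frac{e^{-\sqrt\lambda|x|}}{4\pi|x|},\qquad K_\lambda=E_\lambda I+\lambda^{-1}\nabla^2(E_0-E_\lambda).
\]
Because $\Delta(E_0-E_\lambda)=-\lambda E_\lambda$, compactly supported distributions $Q$ and $f$ satisfy
\begin{equation}\label{eq.fund}
K_\lambda*\nabla Q=0,\qquad K_\lambda*f=E_\lambda*f\quad\text{if }\opdiv f=0.
\end{equation}

The main result of the section approximates the potential of a force lying outside $D$.

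\begin{proposition}\label{prop.res}
Let $1<p\le\infty$ and let $j\ge0$ be an integer. Let $\lambda\in\Lambda$, let $n\ge k$ be an integer, and let $F\in W^{j,p}(\R^3)^3$ be supported in $\overline\Omega$. There are an admissible measure $\mm$, supported in $\{|\xi|\le Ck\}$, and a harmonic polynomial $H$ of degree at most $Cn$ such that, for $t\ge0$,
\begin{equation}\label{eq.res.a}
\big\|e^{\lambda t}K_\lambda*F-\HH[\mm](t)-e^{\lambda t}\nabla H\big\|_p\le Ce^{-\lambda_1t}n^{-j-2}\|F\|_{W^{j,p}},
\end{equation}
and
\begin{equation}\label{eq.res.b}
\|\mm\|\le e^{Cn^2/k}\|F\|_{L^1},\qquad|\nabla H(x)|\le e^{Cn}\langle x\rangle^{Cn}\|F\|_{L^1}.
\end{equation}
For fixed $n$, both $\mm$ and $H$ are linear in $F$ and depend continuously on $\lambda\in\gamma\setminus\{-\lambda_*\}$, the measure in the weak sense.
\end{proposition}

We need three lemmas and one known estimate.

\begin{lemma}\label{lem.K}
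For $\lambda\in\Lambda$, $i\ge0$ and $0<|x|\le4R$, we have $|\nabla^iK_\lambda(x)|\le C_i|x|^{-1-i}$. Moreover, $\|E_\lambda\|_{L^1(B_{2R})}\le Ck^{-2}$.
\end{lemma}

\begin{proof}
With $z=\sqrt\lambda|x|$, differentiation gives
\[
4\pi|x|K_\lambda(x)=\Big(e^{-z}+\frac{(1+z)e^{-z}-1}{z^2}\Big)I+\frac{3-(3+3z+z^2)e^{-z}}{z^2}\,\frac{x\otimes x}{|x|^2}.
\]
The two coefficients are entire in $z$. They stay bounded on $\{\Re z\ge c|z|-C\}$ after any number of applications of $z\partial_z$. Both claims now follow from \eqref{eq.sector}.
\end{proof}

\begin{lemma}[extrapolation]\label{lem.ext}
Let $0<\theta<1$ and let $I\subset(-1,1)$ be a compact interval of positive length. For each $m\ge1$ there are finitely many nodes $z_i\in I$ and continuous functions $b_i$ on $\{|z|\le\theta\}$ such that
\[
\sum_i|b_i(z)|\le e^{Cm},\qquad\Big|f(z)-\sum_ib_i(z)f(z_i)\Big|\le e^{-m}\sup_{|\zeta|<1}|f(\zeta)|
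\]
for $|z|\le\theta$ and every bounded holomorphic $f$ on the unit disc. Here $C=C(\theta,I)$.
\end{lemma}

\begin{proof}
Take $J\ge2$ equally spaced nodes, including the endpoints of $I$, and set
\[
\mathcal B(z)=\prod_{i=1}^J\frac{z-z_i}{1-z_iz},\qquad b_i(z)=\frac{\mathcal B(z)}{\mathcal B'(z_i)(z-z_i)}.
\]
For $|z|\le\theta$, each factor of $\mathcal B$ has modulus at most some $\theta_1=\theta_1(\theta,I)<1$. By the residue theorem,
\[
f(z)-\sum_ib_i(z)f(z_i)=\lim_{r\uparrow1}\frac{\mathcal B(z)}{2\pi\ii}\int_{|\zeta|=r}\frac{f(\zeta)\dd\zeta}{\mathcal B(\zeta)(\zeta-z)},
\]
which is at most $(1-\theta)^{-1}\theta_1^J\sup|f|$ in modulus. Also $|\mathcal B(z)/(z-z_i)|\le(1-\theta)^{-1}$ and
\[
|\mathcal B'(z_i)|\ge\Big(\frac{|I|}{2(J-1)}\Big)^{J-1}(i-1)!\,(J-i)!\ge\Big(\frac{|I|}{4e}\Big)^{J-1}.
\]
It remains to choose $J=\lceil C_0m\rceil$ with $C_0$ large.
\end{proof}

We shall use Lemma \ref{lem.ext} on other discs centered on the real axis, by rescaling. Next define
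\[
\JJ_\ell(z)=\sum_{i=0}^\infty\frac{z^i}{\prod_{m=1}^i2m(2m+2\ell+1)},\qquad\text{so that}\quad|\JJ_\ell(z)|\le e^{|z|^{1/2}}.
\]
If $H_\ell$ is a homogeneous harmonic polynomial of degree $\ell$, then $\JJ_\ell(z|x|^2)H_\ell(x)$ is annihilated by $z-\Delta$. For $\kappa>0$, the classical Funk--Hecke formula reads
\begin{equation}\label{eq.FH}
\JJ_\ell(-\kappa^2|x|^2)H_\ell(x)=\frac{(2\ell+1)!!}{4\pi(\ii\kappa)^\ell}\int_Se^{\ii\kappa\omega\cdot x}H_\ell(\omega)\dd\omega.
\end{equation}

\begin{lemma}\label{lem.exp}
Let $b\le|x_0|\le1/b$ with $b>0$. Let $n\ge1$, $\lambda\in\Lambda\cup\{0\}$ with $|\lambda|\le n^2$, and $|\alpha|\le2$. Set $w(y)=(\partial^\alpha E_\lambda)(x_0-y)$. The following hold with $C=C(b)$.
\begin{enumerate}[(1)]
\item For $\omega\in S$, the function $r\mapsto w(r\omega)$ extends holomorphically to $\{|r|<|x_0|\}$ and is bounded by $e^{Cn}$ for $|r|\le|x_0|/2$.
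\item For $0\le r<|x_0|$, the spherical harmonic component of degree $\ell$ of $\omega\mapsto w(r\omega)$ is $\JJ_\ell(\lambda r^2)H_\ell(r\omega)$, where $H_\ell$ is a homogeneous harmonic polynomial of degree $\ell$ with
\[
|H_\ell(y)|\le(2\ell+1)e^{Cn}\big(2|y|/|x_0|\big)^\ell.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For real $r$ we have $|x_0-r\omega|^2=(r-\zeta)(r-\bar\zeta)$ with $|\zeta|=|x_0|$. Hence $|x_0-r\omega|$ extends holomorphically to $\{|r|<|x_0|\}$, and its modulus lies between $|x_0|/2$ and $3|x_0|/2$ when $|r|\le|x_0|/2$. Since $\partial^\alpha E_\lambda(x)$ is $e^{-\sqrt\lambda|x|}$ times a polynomial in $x$, $|x|^{-1}$ and $\sqrt\lambda$, we obtain (1).

The form of the component in (2) follows from $(\lambda-\Delta)w=0$ by separation of variables, since $w$ is smooth at the origin. The projection onto degree $\ell$ has norm at most $2\ell+1$ on $L^\infty(S)$, and $H_\ell(\omega)$ is the coefficient of $r^\ell$ in the component. Cauchy's estimate and (1) give the bound.
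\end{proof}

Fix a smooth nonincreasing function $\eta$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. With the Legendre polynomials $P_\ell$, put
\[
L_n(z)=\sum_{\ell\ge0}\eta\Big(\frac\ell n\Big)\frac{2\ell+1}{4\pi}P_\ell(z).
\]
If $f_\ell$ denotes the component of degree $\ell$ of a function $f$ on $S$, then
\begin{equation}\label{eq.repro}
\int_Sf(\omega)L_n(\omega\cdot\omega_0)\dd\omega=\sum_\ell\eta(\ell/n)f_\ell(\omega_0).
\end{equation}
The known estimate is that, for all $i,M\ge0$,
\begin{equation}\label{eq.loc}
|L_n^{(i)}(\cos\theta)|\le C_{i,M}\,n^{2+2i}(1+n\theta)^{-M},\qquad0\le\theta\le\pi,\quad n\ge1;
\end{equation}
see \cite[Section 2]{IPX} or \cite[Section 2.6]{DX}. In particular, $\int_S|L_n(\omega\cdot\omega_0)|\dd\omega\le C$.

The proof of Proposition \ref{prop.res} has four steps, in all of which $\lambda,n,F$ are as in its statement. For $y\in\Omega$ put
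\[
z_y=y+a\nabla\rho(y),\qquad\omega_y=-\nabla\rho(y).
\]
Then $y=z_y+a\omega_y$ and $a<\rho(z_y)<2a$. So the sphere $\partial B(z_y,a)$ passes through $y$, and the closed ball does not meet $\overline D$. In the first step we replace the point force at $y$ by a force on this sphere:
\[
K^n_\lambda(x,y)=\int_SK_\lambda(x-z_y-a\omega)L_n(\omega\cdot\omega_y)\dd\omega,\qquad V(x)=\int_\Omega K^n_\lambda(x,y)F(y)\dd y.
\]

\begin{proposition}\label{prop.step1}
We have $\|K_\lambda*F-V\|_p\le Cn^{-j-2}\|F\|_{W^{j,p}}$.
\end{proposition}

\begin{proof}
Let $M=j+3$, $x\in D$, $y\in\Omega$ and $d=|x-y|$. We claim that
\begin{equation}\label{eq.kernel}
|K_\lambda(x-y)-K_\lambda^n(x,y)|\le Cd^{-1}(1+nd)^{-M}.
\end{equation}
Write $y'=z_y+a\omega$, and let $\theta\approx|y-y'|$ be the angle between $\omega$ and $\omega_y$. The part of a sphere inside a ball of radius $r$ has area at most $4\pi r^2$, so
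\begin{equation}\label{eq.surf}
\int_{\{|x-y'|<r\}}|x-y'|^{-1}\dd\omega\le Cr.
\end{equation}
Splitting the integral at $|x-y'|=1/n$ and using Lemma \ref{lem.K} and \eqref{eq.loc}, we get $|K^n_\lambda(x,y)|\le Cn$. This proves \eqref{eq.kernel} when $nd\le2RM$.

Otherwise $n\ge M$, because $d\le2R$. Let $\mathcal T(y')$ be the Taylor polynomial of degree $M-1$ at $y$ of $y'\mapsto K_\lambda(x-y')$. By \eqref{eq.repro},
\[
\int_S\mathcal T(y')L_n(\omega\cdot\omega_y)\dd\omega=\mathcal T(y)=K_\lambda(x-y).
\]
Lemma \ref{lem.K} gives
\[
|\mathcal T(y')-K_\lambda(x-y')|\lesssim d^{-1-M}|y-y'|^M+|x-y'|^{-1}\mathbf 1_{\{|x-y'|<d/2\}}.
\]
Indeed, this is Taylor's theorem if $|y-y'|\le d/2$, and in the other case the two terms on the left are estimated separately. We integrate against $|L_n|$. By \eqref{eq.loc}, the first term contributes at most $Cd^{-1-M}n^{-M}$. Where the second term is nonzero we have $\theta\gtrsim d$, so by \eqref{eq.surf} it contributes at most $Cn^2(nd)^{-M-2}d$. This proves \eqref{eq.kernel}.

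Since $\rho(y)\le d$, we conclude that on $D$
\[
|K_\lambda*F-V|\lesssim\big(|\cdot|^{j-1}(1+n|\cdot|)^{-j-3}\big)*\big(\rho^{-j}|F|\mathbf 1_\Omega\big).
\]
The kernel has $L^1(\R^3)$ norm $Cn^{-j-2}$. As $F$ vanishes in $D$ and $p>1$, Hardy's inequality along the normals gives $\|\rho^{-j}F\|_{L^p(\Omega)}\lesssim\|F\|_{W^{j,p}}$. Young's inequality finishes the proof.
\end{proof}

In the second step we carry the forces away from $D$. Fix $y_*$ with $|y_*|=16R+a$, and let $Y=\overline{B(y_*,a)}$.

\begin{proposition}\label{prop.step2}
There is a $\C^3$-valued measure $\mu$ on $Y$, linear in $F$ and independent of $\lambda$, such that
\[
\|\mu\|\le e^{Cn}\|F\|_{L^1},\qquad\|V-K_\lambda*\mu\|_\infty\le Ce^{-n}\|F\|_{L^1}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the set of all functions $(\partial^\alpha E_{\lambda'})(x-\cdot)$ with $x\in D$, $|\alpha|\le2$, $\lambda'\in\Lambda\cup\{0\}$ and $|\lambda'|\le n^2$. The entries of $K_\lambda(x-\cdot)$ are combinations, with bounded coefficients, of three elements of $\mathcal W$. It therefore suffices to construct scalar measures $\mu_y$ on $Y$, Borel in $y\in\Omega$, with $\|\mu_y\|\le e^{Cn}$ and
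\begin{equation}\label{eq.sweep}
\Big|\int_Sw(z_y+a\omega)L_n(\omega\cdot\omega_y)\dd\omega-\int w\dd\mu_y\Big|\le e^{-n},\qquad w\in\mathcal W.
\end{equation}
We can then take $\mu=\int_\Omega F(y)\mu_y\dd y$.

Choose a compact connected set $\mathcal C\subset\R^3\setminus\overline D$ containing $\{a\le\rho\le2a\}$ and $y_*$. Put $6\delta=\dist(\mathcal C,D)\le a$. Covering $\mathcal C$ by finitely many balls of radius $\delta/2$ centered in $\mathcal C$, we find a fixed $J$ and, for each $y$, points
\[
z^0=z_y,\ z^1,\dots,\ z^J=y_*\quad\text{in }\mathcal C,\qquad|z^{i+1}-z^i|\le\delta.
\]
The sequence $z^1,\dots,z^J$ can be chosen from a finite list, in a Borel way. We make $J+1$ moves, each with error at most $e^{-n}/(J+1)$.

For the first move, let $w\in\mathcal W$ have parameter $\lambda'$. By \eqref{eq.repro} and Lemma \ref{lem.exp} (2), for $0\le r\le a$,
\[
g(r):=\int_Sw(z_y+r\omega)L_n(\omega\cdot\omega_y)\dd\omega=\sum_{\ell\le3n/2}\eta(\ell/n)\JJ_\ell(\lambda'r^2)r^\ell H_\ell(\omega_y).
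\]
The finite sum is entire in $r$ and bounded by $e^{Cn}$ on $\{|r|<2a\}$. Apply Lemma \ref{lem.ext} on this disc, with nodes $r_l\in[\delta/2,\delta]$ and with $m$ a large multiple of $n$. It replaces $g(a)$ by $\sum_lb_lg(r_l)$, with the required error and with $\sum_l|b_l|\le e^{Cn}$. The nodes and coefficients do not depend on $w$. Thus the new expression is the integral of $w$ against a measure on $\overline{B(z^0,\delta)}$ of total variation at most $e^{C_0n}$.

Suppose that we have reached a measure on $\overline{B(z^i,\delta)}$ of total variation at most $e^{C_in}$. Each point of this ball is $z^{i+1}+r\omega$ with $\omega\in S$ and $0\le r\le2\delta$. By Lemma \ref{lem.exp} (1), the function $r\mapsto w(z^{i+1}+r\omega)$ is holomorphic and bounded by $e^{Cn}$ on $\{|r|<3\delta\}$. Apply Lemma \ref{lem.ext} with nodes $r_l\in[\delta/2,\delta]$ and $m=(C_i+C')n$, where $C'$ is large. It replaces the Dirac mass at $z^{i+1}+r\omega$ by a combination of the Dirac masses at $z^{i+1}+r_l\omega$. Integrating against the given measure, we obtain a measure on $\overline{B(z^{i+1},\delta)}$ of total variation at most $e^{C_{i+1}n}$, with the required error. After $J$ such moves we have \eqref{eq.sweep}.
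\end{proof}

The third step passes to entire solutions.

\begin{proposition}\label{prop.step3}
There are a harmonic polynomial $H$ as in Proposition \ref{prop.res}, an integer $\ell_0\le Cn$, and $\C^3$-valued homogeneous harmonic polynomials $H_\ell$ of degree $\ell\le\ell_0$, bounded by $e^{Cn}\|F\|_{L^1}$ on $B_{2R}$, with the following property. If
\[
U_z(x)=\sum_{\ell\le\ell_0}\JJ_\ell(z|x|^2)H_\ell(x),\qquad z\in\C,
\]
then
\[
\|K_\lambda*\mu+\lambda^{-1}\curl\curl U_\lambda-\nabla H\|_\infty\le Ce^{-n}\|F\|_{L^1}.
\]
\end{proposition}

\begin{proof}
Outside $Y$ we have $\Delta E_\lambda*\mu=\lambda E_\lambda*\mu$, and hence
\[
K_\lambda*\mu=-\lambda^{-1}\curl\curl(E_\lambda*\mu)+\lambda^{-1}\nabla\opdiv(E_0*\mu).
\]
Since $|y|\ge16R$ on $Y$, Lemma \ref{lem.exp} (2) gives expansions on $B_{2R}$,
\[
E_\lambda*\mu=\sum_\ell\JJ_\ell(\lambda|x|^2)H_\ell(x),\qquad E_0*\mu=\sum_\ell H^0_\ell(x),
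\]
where
\[
|H_\ell(x)|+|H^0_\ell(x)|\le(2\ell+1)e^{Cn}\big(|x|/8R\big)^\ell\|F\|_{L^1},\qquad x\in\R^3.
\]
The tails $\sum_{\ell>\ell_0}$ are bounded on $B_{2R}$ by $e^{Cn}2^{-\ell_0}\|F\|_{L^1}$. They are annihilated by $\lambda-\Delta$ and by $\Delta$, respectively. By interior estimates, which lose only a power of $n$, their second derivatives on $B_R$ obey a bound of the same form. Take $\ell_0$ to be a large multiple of $n$, and put $H=\lambda^{-1}\opdiv\sum_{\ell\le\ell_0}H^0_\ell$. The bound on $\nabla H$ in \eqref{eq.res.b} follows from interior estimates on unit balls.
\end{proof}

The field $U_\lambda$ may grow exponentially in $x$. In the fourth step we replace it by real plane waves.

\begin{proposition}\label{prop.step4}
There is an admissible measure $\mm$, supported in $\{|\xi|\le Ck\}$ and satisfying \eqref{eq.res.b}, such that
\[
\big\|\lambda^{-1}e^{\lambda t}\curl\curl U_\lambda+\HH[\mm](t)\big\|_\infty\le Ce^{-n}e^{-\lambda_1t}\|F\|_{L^1},\qquad t\ge0.
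\]
\end{proposition}

\begin{proof}
Let $\lambda\in\gamma$. Then $\lambda=-\lambda_1-\varrho e^{\ii\alpha}$ with $\varrho\approx k^2$ and $|\alpha|\le\pi/4$. Consider the disc with center $-\lambda_1-\sqrt2\varrho$ and radius $\sqrt2\varrho$. It lies in $\{\Re z<-\lambda_1,\ |z|\le Ck^2\}$, and the distance from $\lambda$ to its center is $\varrho|\sqrt2-e^{\ii\alpha}|\le\varrho$. For $x\in D$ and $t\ge0$, the function
\[
z\mapsto e^{(z+\lambda_1)t}\curl\curl U_z(x)
\]
is holomorphic in the disc. By Proposition \ref{prop.step3} and interior estimates it is bounded there by $e^{Cn}\|F\|_{L^1}$, uniformly in $x$ and $t$. Apply Lemma \ref{lem.ext} with $\theta=1/\sqrt2$, $I=[-1/2,0]$ and $m$ a large multiple of $n$. We obtain numbers $\kappa_i\approx k$ with $\kappa_i^2\ge\lambda_1$, and coefficients $b_i$ with $\sum_i|b_i|\le e^{Cn}$, all independent of $(x,t)$, such that
\[
\Big\|e^{\lambda t}\curl\curl U_\lambda-\sum_ib_ie^{-\kappa_i^2t}\curl\curl U_{-\kappa_i^2}\Big\|_\infty\le e^{-n}e^{-\lambda_1t}\|F\|_{L^1}.
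\]
For $\lambda=-\lambda_1$ the same holds trivially, with the single term $b_1=1$, $\kappa_1^2=\lambda_1$.

By \eqref{eq.FH}, the field $U_{-\kappa_i^2}$ is a superposition of waves $e^{\ii x\cdot\xi}$ with $|\xi|=\kappa_i$. The total variation of the corresponding measure is at most
\[
e^{Cn}\|F\|_{L^1}\sum_{\ell\le\ell_0}\Big(\frac{2\ell+1}{\kappa_i}\Big)^\ell\le e^{Cn}\Big(\frac{Cn}k\Big)^{Cn}\|F\|_{L^1}\le e^{Cn^2/k}\|F\|_{L^1},
\]
where we used $n\ge k$. The operator $-\lambda^{-1}\curl\curl$ acts on amplitudes as $\lambda^{-1}\xi\times(\xi\times\cdot)$. This map is bounded on $\{|\xi|=\kappa_i\}$, and its values are orthogonal to $\xi$. Summing over $i$ with the coefficients $b_i$ gives $\mm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.res}]
Add the errors in Propositions \ref{prop.step1}--\ref{prop.step4}, using $|e^{\lambda t}|\le e^{-\lambda_1t}$ and $e^{-n}\|F\|_{L^1}\lesssim n^{-j-2}\|F\|_{W^{j,p}}$. Every step is linear in $F$. For fixed $n$, the parameter $\lambda$ enters the construction only through $\lambda^{-1}$, $H_\ell$, $\kappa_i$ and $b_i$, which are continuous on $\gamma\setminus\{-\lambda_*\}$.
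\end{proof}

\section{Proof of the approximation theorems}\label{sec.prf}

We pass from Proposition \ref{prop.res} to the evolution problem in three steps.
\begin{enumerate}[Step 1.]
\item The Dunford integral for $v(t)$ is rewritten so that its integrand at $\lambda$ has spatial frequency comparable to $k=|\lambda|^{1/2}$.
\item The integrand is split into a whole-space part and the potential of a force outside $D$. The first part integrates to a heat flow.
\item For $k\le N\approx\eps^{-1/s}$, Proposition \ref{prop.res} is applied with $n\approx\sqrt{kN}$. This choice keeps the total error of order $N^{-s}$ and the cost $e^{Cn^2/k}$ below $e^{CN}$.
\end{enumerate}

We use the following known facts about the Stokes operator.
\begin{enumerate}[(A1)]
\item Let $1<p\le\infty$ and $\vartheta<\pi$. The operator $-\A$ generates a $C_0$-analytic semigroup on $X_p$, and these semigroups are consistent in $p$. If $|\arg\lambda|\le\vartheta$ and $|\lambda|$ is large, then $\lambda+\A$ is invertible and
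\[
|\lambda|\|f\|_p+|\lambda|^{1/2}\|\nabla f\|_p\le C\|(\lambda+\A)f\|_p,\qquad f\in D(\A).
\]
See \cite{Sol,Gig} for $p<\infty$, and \cite[Theorems 1.1 and 1.2]{AGH} for $p=\infty$.
\item For integers $i\ge0$, $1<p<\infty$ and $f\in D(\A)$,
\[
\|f\|_{W^{i+2,p}(D)}\le C\|\A f\|_{W^{i,p}(D)},\qquad\|f\|_{C^{i+2,1/2}(\overline D)}\le C\|\A f\|_{C^{i,1/2}(\overline D)}
\]
whenever the right-hand sides are finite; see \cite{ADN} and \cite[Chapter IV]{Gal}.
\end{enumerate}
Consequently, the resolvent is compact and the generalized eigenvectors are smooth. The spectrum is therefore that of the self-adjoint operator in $X_2$, and the spectral projection $\Pi$ for $\lambda_1$ maps $X_p$ onto the first eigenspace. Let $\Gamma$ be the closed sector to the left of $\gamma$. Then $(\lambda+\A)^{-1}$ for $\lambda\in\gamma$, and $(\A-\lambda)^{-1}$ for $\lambda\in\Gamma$, have norm at most $Ck^{-2}$.

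\begin{lemma}\label{lem.reg}
For $1<p\le\infty$, $i\ge0$, $k\ge\sqrt{\lambda_1}$ and $f\in D(\A^{i+1})$,
\[
\|f\|_{W^{2i,p}(D)}\le C\sum_{l=0}^{i+1}k^{2i-2l}\|\A^lf\|_p.
\]
\end{lemma}

\begin{proof}
For $p<\infty$, iterate (A2). Let $p=\infty$. By (A1), every $g\in D(\A)$ satisfies $\|\nabla g\|_\infty\lesssim k\|g\|_\infty+k^{-1}\|\A g\|_\infty$, and therefore $\|g\|_{C^{0,1/2}}\lesssim k^{1/2}\|g\|_\infty+k^{-3/2}\|\A g\|_\infty$. Apply this to $g=\A^if$. Then use $\|f\|_{C^{2i,1/2}}\lesssim\|\A^if\|_{C^{0,1/2}}$, which follows from (A2), and the interpolation inequality $\|f\|_{C^{2i}}\lesssim k^{2i}\|f\|_\infty+k^{-1/2}\|f\|_{C^{2i,1/2}}$.
\end{proof}

Solenoidal extension operators are well known; see, e.g., \cite{KMPT}. We give a construction by reflection that also covers $p=\infty$.

\begin{lemma}\label{lem.E}
Given $J\ge1$, there is a linear extension operator $\EE$, bounded from $W^{i,p}(D)^3$ to $W^{i,p}(\R^3)^3$ for $0\le i\le J$ and $1<p\le\infty$, such that $\EE f$ is supported in $\overline D\cup\overline\Omega$, and $\opdiv\EE f=0$ whenever $f\in X_p$.
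\end{lemma}

\begin{proof}
In normal coordinates $(\sigma,\rho)\in\partial D\times(-a,a)$, let $\dd x=\mathsf J\dd\sigma\dd\rho$. Write $\mathsf Jf=\mathsf a+\mathsf b\,\partial_\rho$, where $\mathsf a(\cdot,\rho)$ is a vector field on $\partial D$. Then $\mathsf J\opdiv f=\opdiv_{\partial D}\mathsf a+\partial_\rho\mathsf b$. Choose $c_1,\dots,c_{J+1}$ with $\sum_lc_l(-l)^i=1$ for $0\le i\le J$. For $0<\rho<a/(J+1)$, set
\[
\mathsf a^*(\sigma,\rho)=-\sum_llc_l\,\mathsf a(\sigma,-l\rho),\qquad\mathsf b^*(\sigma,\rho)=\sum_lc_l\,\mathsf b(\sigma,-l\rho).
\]
Let $\chi(\rho)$ be smooth, equal to $1$ near $0$, and supported in $\{\rho<a/(J+1)\}$. Outside $D$ define
\[
\mathsf J\,\EE f=\chi\mathsf a^*+\chi'\int_0^\rho\mathsf a^*\dd\rho'+\chi\mathsf b^*\partial_\rho.
\]
The normal derivatives of order less than $J$ match at $\rho=0$, which gives the bounds. If $f\in C^\infty_{0,\sigma}(D)$, then $\opdiv_{\partial D}\mathsf a^*+\partial_\rho\mathsf b^*=0$ and $\mathsf b^*(\sigma,0)=0$. Hence $\opdiv_{\partial D}\int_0^\rho\mathsf a^*\dd\rho'=-\mathsf b^*$, and $\opdiv\EE f=0$. The case $f\in X_p$ follows by density.
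\end{proof}

From now on, fix an even integer $j\ge2s$, put $M=j/2+2$, and take $J=j+2$ in Lemma \ref{lem.E}. For $v_0\in D(\A^{s/2})$, write $\NN=\|\A^{s/2}v_0\|_p\gtrsim\|v_0\|_p$ and define
\[
G(\lambda)=(-4\lambda)^M\A^M(\A-\lambda)^{-2M}v_0,\qquad\Re\lambda<0.
\]
This function is holomorphic. The moment inequality for fractional powers gives $\|\A^\beta(\A-\lambda)^{-2M}\|\lesssim|\lambda|^{\beta-2M}$ for $0\le\beta\le2M$ and $\lambda\in\Gamma$. Therefore
\begin{equation}\label{eq.Gest}
\|\A^lG(\lambda)\|_p\lesssim k^{2l}\min\{\|v_0\|_p,\,k^{-s}\NN\},\qquad0\le l\le M,\quad\lambda\in\Gamma.
\end{equation}
The next lemma carries out Step 1 and the splitting in Step 2.

\begin{lemma}\label{lem.rep}
There are fields $F_\lambda\in W^{j,p}(\R^3)^3$, supported in $\overline\Omega$ and continuous in $\lambda\in\Lambda$, such that in $D$, for $t\ge0$,
\begin{equation}\label{eq.rep}
v(t)=e^{-\lambda_1t}K_{-\lambda_1}*F_{-\lambda_1}+\frac1{2\pi\ii}\int_\gamma e^{\lambda t}\big(E_\lambda*\EE G(\lambda)+K_\lambda*F_\lambda\big)\dd\lambda.
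\end{equation}
They satisfy
\begin{gather}
\|F_\lambda\|_{L^p}\lesssim\|v_0\|_p,\qquad\|F_\lambda\|_{W^{j,p}}\lesssim k^{j-s}\NN,\qquad\lambda\in\Lambda,\label{eq.Fest}\\
\|E_\lambda*\EE G(\lambda)\|_p+\|K_\lambda*F_\lambda\|_p\lesssim k^{-2-s}\NN,\qquad\lambda\in\gamma.\label{eq.tail}
\end{gather}
\end{lemma}

\begin{proof}
Moving the usual Dunford contour across the pole $-\lambda_1$, we have for $t>0$
\[
v(t)=e^{-\lambda_1t}\Pi v_0+\frac1{2\pi\ii}\int_\gamma e^{\lambda t}(\lambda+\A)^{-1}v_0\dd\lambda.
\]
Let $\phi(z)=(4z)^M(1+z)^{-2M}$, so that $G(\lambda)=\phi(-\A/\lambda)v_0$. Since $\phi(1)=1$, the function $\phi_1(z)=(\phi(z)-1)/(z-1)$ is a linear combination of $(1+z)^{-l}$, $1\le l\le2M$. Hence
\[
(\lambda+\A)^{-1}\big(G(\lambda)-v_0\big)=-\lambda^{-1}\phi_1(-\A/\lambda)v_0.
\]
The right-hand side is holomorphic and $O(|\lambda|^{-1})$ on $\Gamma$, so its integral against $e^{\lambda t}$ over $\gamma$ vanishes. With $W=W(\lambda)=(\lambda+\A)^{-1}G(\lambda)$, we obtain
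\begin{equation}\label{eq.Dun}
v(t)=e^{-\lambda_1t}\Pi v_0+\frac1{2\pi\ii}\int_\gamma e^{\lambda t}W(\lambda)\dd\lambda.
\end{equation}
By \eqref{eq.Gest} and Lemma \ref{lem.reg},
\begin{equation}\label{eq.West}
k^2\|W\|_{W^{i,p}(D)}+\|G\|_{W^{i,p}(D)}\lesssim k^i\min\{\|v_0\|_p,\,k^{-s}\NN\},\qquad i=0,2,\dots,j+2.
\end{equation}
In particular, the integral in \eqref{eq.Dun} converges absolutely, and \eqref{eq.Dun} extends to $t=0$.

Let $Q$ be the pressure with mean zero for which $\lambda W-\Delta W+\nabla Q=G$ in $D$. Let $\widetilde Q$ be its extension by the reflection used for $\mathsf b$ in Lemma \ref{lem.E}. Put
\[
F_\lambda=(\lambda-\Delta)\EE W+\nabla\widetilde Q-\EE G.
\]
This field vanishes in $D$. The bounds \eqref{eq.Fest} follow from \eqref{eq.West}, the equation for $\nabla Q$, and Poincar\'e's inequality. Since $\EE W$ and $\EE G$ are solenoidal, \eqref{eq.fund} gives
\[
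\EE W=E_\lambda*\EE G+K_\lambda*F_\lambda.
\]
Lemma \ref{lem.K} and \eqref{eq.West} bound the first term on the right as in \eqref{eq.tail}, and the second is then bounded by subtraction. For $\lambda=-\lambda_1$ we make the same construction with $\Pi v_0$ in place of $W$ and $0$ in place of $G$. All Sobolev norms of $\Pi v_0$ are bounded by a multiple of $\|v_0\|_p$, so \eqref{eq.Fest} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Let $N\ge\sqrt{\lambda_*}$ be an integer, and let $\gamma_N=\gamma\cap\{k\le N\}$. Arc length on $\gamma$ is comparable to $k\dd k$.

We begin with the whole-space part of \eqref{eq.rep}. Put $\varphi(\lambda)=1-(1-e^{\lambda/N^2})^M$. For $\Re\lambda\le0$,
\[
|\varphi(\lambda)|\lesssim e^{\Re\lambda/N^2},\qquad|1-\varphi(\lambda)|\lesssim\min\{1,k/N\}^{2M}.
\]
Since $2M>s$, \eqref{eq.tail} yields
\begin{equation}\label{eq.err1}
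\int_\gamma|1-\varphi(\lambda)|\,\|E_\lambda*\EE G(\lambda)\|_p\,|{\rm d}\lambda|+\int_{\gamma\setminus\gamma_N}\|K_\lambda*F_\lambda\|_p\,|{\rm d}\lambda|\lesssim N^{-s}\NN.
\end{equation}
The $L^p(D)$-valued function $e^{\lambda t}\varphi(\lambda)E_\lambda*\EE G(\lambda)$ is holomorphic in the upper and lower halves of $\Gamma$. It is continuous up to the real axis from each side, and it is $O(e^{\Re\lambda/N^2})$. We may thus move the two halves of $\gamma$ onto $(-\infty,-\lambda_*]$. At $\lambda=-\kappa^2$ the kernel has the jump
\[
E_{-\kappa^2-\ii0}(x)-E_{-\kappa^2+\ii0}(x)=\frac{\ii\sin(\kappa|x|)}{2\pi|x|}=\frac{\ii\kappa}{8\pi^2}\int_Se^{\ii\kappa\omega\cdot x}\dd\omega.
\]
It follows that, in $D$,
\[
\frac1{2\pi\ii}\int_\gamma e^{\lambda t}\varphi(\lambda)E_\lambda*\EE G(\lambda)\dd\lambda=\HH[\mm_0](t),
\]
where
\[
{\rm d}\mm_0(\xi)=(2\pi)^{-3}\mathbf 1_{\{|\xi|^2\ge\lambda_*\}}\,\varphi(-|\xi|^2)\,\big(\EE G(-|\xi|^2)\big)^{\wedge}(\xi)\dd\xi.
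\]
This measure is admissible, because $\EE G$ is solenoidal and $\varphi(-|\xi|^2)$ has Gaussian decay. By \eqref{eq.Gest}, $\|\mm_0\|\lesssim N^3\|v_0\|_p$.

Next let $\lambda\in\gamma_N\cup\{-\lambda_1\}$ and $n=\lceil\sqrt{kN}\,\rceil$. Then $k\le n\le N$ and $n^2/k\lesssim N$. Let $\mm_\lambda$ and $H_\lambda$ be given by Proposition \ref{prop.res} for $F_\lambda$. They are piecewise continuous in $\lambda$, so we can define
\begin{align*}
\mm&=\mm_0+\mm_{-\lambda_1}+\frac1{2\pi\ii}\int_{\gamma_N}\mm_\lambda\dd\lambda,\\
h(x,t)&=e^{-\lambda_1t}H_{-\lambda_1}(x)+\frac1{2\pi\ii}\int_{\gamma_N}e^{\lambda t}H_\lambda(x)\dd\lambda.
\end{align*}
The measure $\mm$ is admissible, and $h(\cdot,t)$ is a harmonic polynomial of degree at most $CN$. By \eqref{eq.res.b} and \eqref{eq.Fest},
\begin{equation}\label{eq.cost}
\|\mm\|\le e^{CN}\|v_0\|_p,\qquad|\nabla h(x,t)|\le e^{CN}\langle x\rangle^{CN}e^{-\lambda_1t}\|v_0\|_p.
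\end{equation}
With $u_{\rm H}=\HH[\mm]$, the pair $u=u_{\rm H}+\nabla h$, $P=-\partial_th$ is a smooth solution of \eqref{eq.G} in $\R^3\times[0,\infty)$.

By \eqref{eq.res.a} and \eqref{eq.Fest}, the error made at $\lambda$ is at most a constant times
\[
e^{-\lambda_1t}(kN)^{-j/2-1}k^{j-s}\NN.
\]
Combining this with \eqref{eq.rep} and \eqref{eq.err1}, and recalling that $j\ge2s$, we find
\[
e^{\lambda_1t}\|v(t)-u(t)\|_p\lesssim\Big(N^{-s}+N^{-j/2-1}+N^{-j/2-1}\int_0^Nk^{j/2-s}\dd k\Big)\NN\lesssim N^{-s}\NN.
\]
Now choose $N=\lceil C_1\eps^{-1/s}\rceil$ with $C_1$ large. This gives \eqref{eq.thm1.a}, and \eqref{eq.cost} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Take $N$, $\mm$ and $h$ from the preceding proof, with $\eps/2$ in place of $\eps$. As in \cite{EGP,Hig}, we cut off the initial value of $u_{\rm H}$. To control all times we use a cut-off of Ehrenpreis type; cf.\ \cite[Section 1.3]{Hor}.

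Set ${\rm d}\mm'=\ii|\xi|^{-2}\xi\times{\rm d}\mm$ and $\Psi=\HH[\mm'](\cdot,0)$. Then $\curl\Psi=u_{\rm H}(0)$ and $\|\mm'\|\lesssim\|\mm\|$. By dilating a fixed bump function, we find $b>0$ and $0\le\beta\in C^\infty_0(B_b)$ with $\int\beta=1$ and $|\hat\beta(\zeta)|\le e^{-1}$ for $|\zeta|\ge\sqrt{\lambda_1}/2$. For an integer $L\ge2R/b$, let $\chi$ be the convolution of $\mathbf 1_{B_{2Lb}}$ with $L$ copies of $\beta$. Then $\chi=1$ on $B_{Lb}$, $\chi$ is supported in $B_{3Lb}$, and
\[
|\chi|+|\nabla\chi|\le C,\qquad|\hat\chi|\le CL^3|\hat\beta|^L.
\]
Define
\[
u_0=\curl(\chi\Psi)=\chi u_{\rm H}(0)+\nabla\chi\times\Psi\in C^\infty_{0,\sigma}(\R^3),
\]
so that $|u_0|\lesssim\|\mm\|$.

The field $u_0-u_{\rm H}(0)$ is bounded by $C\|\mm\|$ and vanishes on $B_{Lb}$. The Gaussian decay of the heat kernel therefore gives, for $x\in D$ and $0<t\le L$,
\[
|e^{t\Delta}u_0-u_{\rm H}(t)|\lesssim e^{-L^2b^2/(32t)}\|\mm\|\le e^{-cL}\|\mm\|.
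\]
For $t\ge L$ we have $|u_{\rm H}(t)|\le e^{-\lambda_1L}\|\mm\|$, while
\[
e^{t\Delta}u_0(x)=(2\pi)^{-3}\iint e^{\ii x\cdot(\xi+\zeta)-t|\xi+\zeta|^2}\hat\chi(\zeta)\big({\rm d}\mm(\xi)+\ii\zeta\times{\rm d}\mm'(\xi)\big)\dd\zeta.
\]
If $|\zeta|\le\sqrt{\lambda_1}/2$, then $e^{-t|\xi+\zeta|^2}\le e^{-\lambda_1L/4}$. Otherwise $|\hat\beta(\zeta)|^{L-1}\le e^{1-L}$. Since $\langle\zeta\rangle\hat\beta(\zeta)$ is integrable, we get $|e^{t\Delta}u_0|\lesssim L^3e^{-cL}\|\mm\|$. Altogether,
\[
\sup_{t\ge0}\|e^{t\Delta}u_0-u_{\rm H}(t)\|_p\lesssim e^{-cL}\|\mm\|.
\]
By \eqref{eq.cost}, this is at most $\eps\NN/2$ when $L$ is a large multiple of $N$. The bounds on the size and the support of $u_0$ follow.
\end{proof}

\section{Proof of optimality}\label{sec.opt}

The obstruction is the pressure. We construct no-slip solutions whose pressure, seen from a ball inside $D$, has a large part of angular degree about $N$. For a solution on a larger set, this part of the pressure is exponentially small compared with the solution.

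For $f$ in the domain of $\A$ in $X_2$, define $\nabla q[f]=(I-\PP)\Delta f$. The pressure in \eqref{eq.S} is $q[v(t)]$. The first lemma prescribes it at the initial time. Fix $\chi\in C^\infty_0((-1,1))$ equal to $1$ near $0$.

\begin{lemma}\label{lem.g}
Let $\Phi$ be harmonic near $\overline D$, let $e\in S$, and let $N\ge1/a$. Set
\[
Z=\nabla\Phi\times e,\qquad g=\curl\big(\tfrac12\rho^2\chi(N\rho)Z\big)\quad\text{in }D.
\]
Then $g\in X_p$ for all $1<p\le\infty$, $g$ belongs to the domain of $\A$ in $X_2$, and $\nabla q[g]=\nabla\partial_e\Phi$.
\end{lemma}

\begin{proof}
The field $g$ is smooth on $\overline D$, solenoidal, and zero on $\partial D$. So it is a limit of elements of $C^\infty_{0,\sigma}(D)$ in $W^{1,4}(D)\subset L^\infty(D)$, and the first two claims hold. Let $\nu$ be the outer normal. On $\partial D$ we have $\curl g=\nu\times(\nu\times Z)$, so $\curl g+Z$ has zero tangential part there. Consequently,
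\[
\curl(\curl g+Z)=-\Delta g+\nabla\partial_e\Phi
\]
has zero normal part on $\partial D$. Being solenoidal, it lies in $X_2$.
\end{proof}

After a translation, we may assume that $B_a\subset D$ and $ae\in\partial D$ for some $e\in S$. Fix $0\le\beta\in C^\infty_0((1,2))$ with $\int\beta=1$. For large integers $N$, define $\psi\in C^\infty_0(B_a)^3$ by
\[
\psi(r\omega)=N\beta\big(N(a-r)\big)\,(L_{2N}-L_N)(\omega\cdot e)\,e.
\]
If $\theta$ is the angle between $\omega$ and $e$, then $|\nabla(\omega\cdot e)|\lesssim\theta$ on the support of $\psi$. Hence \eqref{eq.loc} gives $|\nabla^i\psi(x)|\lesssim N^{3+i}(1+N|x-ae|)^{-4}$ for $i\le2$. With $1/p+1/p'=1$, it follows that
\begin{equation}\label{eq.psi}
\|\nabla^i\psi\|_{p'}\lesssim N^{i+3/p},\qquad i=0,1,2,\quad1<p\le\infty.
\end{equation}
Let $Q$ be harmonic in $B_a$, and expand $\partial_eQ=\sum_\ell H_\ell$ into homogeneous harmonic polynomials. By \eqref{eq.repro},
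\begin{equation}\label{eq.test}
\begin{gathered}
\int\psi\cdot\nabla Q=\sum_\ell d_\ell H_\ell(e),\\
d_\ell=\Big(\eta\Big(\frac\ell{2N}\Big)-\eta\Big(\frac\ell N\Big)\Big)\int N\beta\big(N(a-r)\big)r^{\ell+2}\dd r.
\end{gathered}
\end{equation}
Here $0\le d_\ell\le a^{\ell+2}$, $d_\ell=0$ unless $N<\ell<3N$, and $d_\ell\gtrsim a^\ell$ for $3N/2\le\ell\le2N$. Write $\QQ(f)=\int\psi\cdot\nabla q[f]$.

\begin{lemma}\label{lem.data}
There is $\delta_0>0$ such that, with $\tau=\delta_0N^{-2}$, the following holds for all large $N$. There is $v_0\in\bigcap_iD(\A^i)$ with $\|\A^{s/2}v_0\|_p=1$ and
\[
\QQ(e^{-t\A}v_0)\gtrsim N^{2-s+3/p},\qquad0\le t\le\tau.
\]
\end{lemma}

\begin{proof}
Let $y_N=(a+1/N)e$, which is at distance $1/N$ from $D$. Apply Lemma \ref{lem.g} to $\Phi(x)=N^{-1}|x-y_N|^{-1}$. The field $g$ is supported in $\{|\rho|\le1/N\}$, and $|\nabla^ig(x)|\lesssim N^i(N|x-y_N|)^{-2}$ for $i\le2$. Integrating over this layer, where $p>1$ ensures convergence, we get
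\begin{equation}\label{eq.gest}
\|g\|_p\lesssim N^{-3/p},\qquad\|\A g\|_2\le\|\Delta g\|_2\lesssim N^{1/2}.
\end{equation}
On the axis,
\[
\partial_e^2\Phi(re)=N^{-1}\sum_\ell(\ell+1)(\ell+2)(a+1/N)^{-\ell-3}r^\ell.
\]
All the coefficients are positive, so \eqref{eq.test} with $Q=\partial_e\Phi$ gives $\QQ(g)\ge c_0N^2$ for some $c_0>0$.

This lower bound persists for a short time. Let $\nabla\varpi=(I-\PP)\psi$. By regularity for the Neumann problem and \eqref{eq.psi}, we have $\|\nabla\varpi\|_2\lesssim N^{3/2}$ and $\|\nabla\varpi\|_{H^1}\lesssim N^{5/2}$. If $f$ is in the domain of $\A$ in $X_2$, then
\[
\QQ(f)=\int_D\nabla\varpi\cdot\Delta f=\int_{\partial D}\nabla\varpi\cdot\partial_\nu f,
\]
because $f$ vanishes on $\partial D$ and $\int_Df\cdot\nabla\Delta\varpi=0$. The trace inequality $\|w\|^2_{L^2(\partial D)}\lesssim\|w\|_2\|w\|_{H^1}$, the bound $\|\nabla f\|_2^2\le\|f\|_2\|\A f\|_2$, and (A2) now give
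\[
|\QQ(f)|\lesssim N^2\|f\|_2^{1/4}\|\A f\|_2^{3/4}.
\]
For $f=g-e^{-t\A}g$ we have $\|f\|_2\le t\|\A g\|_2$ and $\|\A f\|_2\le\|\A g\|_2$. By \eqref{eq.gest}, $|\QQ(f)|\lesssim N^2(tN^2)^{1/4}$. Thus, if $\delta_0$ is small,
\[
\QQ(e^{-t\A}g)\ge c_0N^2/2,\qquad0\le t\le2\tau.
\]
Finally, analyticity of the semigroup and \eqref{eq.gest} give $\|\A^{s/2}e^{-\tau\A}g\|_p\lesssim N^{s-3/p}$. Take $v_0=e^{-\tau\A}g/\|\A^{s/2}e^{-\tau\A}g\|_p$.
\end{proof}

Fix $0\le\vartheta\in C^\infty_0((0,1))$ with $\int\vartheta=1$, and put $\vartheta_\tau(t)=\tau^{-1}\vartheta(t/\tau)$. For $N$ so large that $\tau<T$, define
\[
\Theta_N(w)=N^{-2-3/p}\int_0^T\!\!\int_Dw\cdot(\partial_t+\Delta)(\vartheta_\tau\psi)\dd x\dd t.
\]
By \eqref{eq.psi},
\begin{equation}\label{eq.Theta.a}
|\Theta_N(w)|\le C_2\sup_{0<t<T}\|w(t)\|_p.
\end{equation}
If $(u,P)$ solves \eqref{eq.G} in $D\times(0,T)$, integration by parts gives
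\begin{equation}\label{eq.Theta.b}
\Theta_N(u)=N^{-2-3/p}\int_D\psi\cdot\nabla\overline P,\qquad\overline P=\int_0^T\vartheta_\tau(t)P(\cdot,t)\dd t.
\end{equation}
In particular, the solution $v$ issued from the data of Lemma \ref{lem.data} satisfies
\begin{equation}\label{eq.Theta.c}
\Theta_N(v)\ge c_1N^{-s}.
\end{equation}

\begin{lemma}\label{lem.small}
Every smooth solution $(u,P)$ of \eqref{eq.G} in $\OO\times(0,T)$ satisfies
\[
|\Theta_N(u)|\le Ce^{-cN}\|u\|_{L^1(\OO\times(0,T))}.
\]
If it is a solution in $\R^3\times(0,T)$ and $|u|\le K\langle x\rangle^N$ there, then $\Theta_N(u)=0$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $B_{a+3\delta}\subset\OO$, and a radial function $\zeta\in C^\infty_0(B_\delta)$ with integral $1$. The function $\partial_e\overline P$ is harmonic. The mean value property and the equation give
\[
\partial_e\overline P(x)=\iint\big(\vartheta_\tau'(t)\zeta(x-y)+\vartheta_\tau(t)\Delta\zeta(x-y)\big)\,e\cdot u(y,t)\dd y\dd t.
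\]
Hence $|\partial_e\overline P|\lesssim N^4\|u\|_{L^1(\OO\times(0,T))}$ on $\overline{B_{a+\delta}}$, and its homogeneous components obey
\[
|H_\ell(e)|\lesssim(2\ell+1)(a+\delta)^{-\ell}N^4\|u\|_{L^1(\OO\times(0,T))}.
\]
The first claim follows from \eqref{eq.test} and \eqref{eq.Theta.b}. In the second case, the same formula shows that $\partial_e\overline P=O(|x|^N)$ at infinity. By Liouville's theorem it is a polynomial of degree at most $N$, and $d_\ell=0$ for $\ell\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
(1) Let $N$ be the integer part of $(c_1/(2C_2\eps))^{1/s}$, and take $v_0$ from Lemma \ref{lem.data}. By \eqref{eq.Theta.a} and \eqref{eq.Theta.c}, every $\eps$-approximation satisfies $|\Theta_N(u)|\ge c_1N^{-s}/2$. Lemma \ref{lem.small} then gives $\|u\|_{L^1(\OO\times(0,T))}\gtrsim N^{-s}e^{cN}$, and it rules out a bound $|u|\le K\langle x\rangle^n$ with $n\le N$. Both assertions follow for small $\eps$.

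(2) The functionals $v_0\mapsto N^s(\log N)\,\Theta_N(e^{-t\A}v_0)$ are bounded on $D(\A^{s/2})$ by \eqref{eq.Theta.a}, and their norms tend to infinity by \eqref{eq.Theta.c}. By the Banach--Steinhaus theorem, their values are unbounded in $N$ for every $v_0$ in a dense $G_\delta$ set. Suppose that such a $v_0$ had a family $u_\eps$ as in the statement. Choose $s'>s$ with $s'\nu<1$, and take $\eps=N^{-s'}$. By \eqref{eq.Theta.a} and Lemma \ref{lem.small},
\[
|\Theta_N(e^{-t\A}v_0)|\lesssim N^{-s'}+\exp\big(-cN+O(N^{s'\nu})\big)=O(N^{-s'}),
\]
a contradiction.

(3) Let $\mathcal K$ be a bounded component of $\R^3\setminus D$, and let $y_0$ be an interior point of $\mathcal K$. Apply Lemma \ref{lem.g} with a fixed $N$ and $\Phi(x)=|x-y_0|^{-1}$. The set $\mathcal K\cup D$ is open, so there is $\chi_1\in C^\infty_0(\mathcal K\cup D)$ equal to $1$ near $\mathcal K$. Take a real harmonic polynomial $H$ with $\partial_e^2H=1$, and set $\psi_1=\Delta(\chi_1H)\,e\in C^\infty_0(D)^3$. Then $\int\psi_1\cdot\nabla Q=0$ for every $Q$ harmonic in $\R^3$, whereas $\Delta\Phi=-4\pi\delta_{y_0}$ gives
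\[
\int\psi_1\cdot\nabla q[g]=\int\Delta(\chi_1H)\,\partial_e^2\Phi=-4\pi.
\]
The map $t\mapsto e^{-t\A}g$ is continuous in $H^2(D)$ on $[0,\infty)$. So there is $0<\tau<T$ such that $\int\psi_1\cdot\nabla q[e^{-t\A}g]\le-2\pi$ for $0\le t\le2\tau$. Put $v_0=e^{-\tau\A}g$. The functional
\[
w\mapsto\int_0^T\!\!\int_Dw\cdot(\partial_t+\Delta)(\vartheta_\tau\psi_1)\dd x\dd t
\]
is continuous on $L^1(D\times(0,T))^3$. As in \eqref{eq.Theta.b}, it vanishes on every smooth solution of \eqref{eq.G} in $\R^3\times(0,T)$, and it is at most $-2\pi$ on $e^{-t\A}v_0$.
\end{proof}

\end{document}
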